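\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{From the Newton equation to the wave equation:\\ shock waves without a uniform bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc and Josien proved that an atomic chain does not converge to a shock solution of the nonlinear wave equation if the distances between atoms stay bounded, and they conjectured that this bound holds. We disprove the conjecture, with a smooth potential whose first derivative is convex. We also prove non-convergence without the bound. For the Lennard-Jones chain, no a priori estimate is needed to show that the positions and the force on the wall cannot both converge to a dissipative solution. For the positions alone, a one-sided bound or uniform integrability is enough. Under these assumptions, a Riemann problem containing a shock converges to no weak solution at all.
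\end{abstract}

\section{Introduction}

\paragraph{Motivation}
Consider atoms $X_{-N},\dots,X_N$ with a nearest-neighbour potential $W$, the two end atoms being fixed walls. With $\sigma=W'$, the equation of motion is
\begin{equation}\label{Newton}
\ddot X_j=\sigma(X_{j+1}-X_j)-\sigma(X_j-X_{j-1}).
\end{equation}
In the variables $\tau=t/N$ and $x=j/N$, its formal limit is
\begin{equation}\label{WE}
\partial_\tau^2\phi=\partial_x\,\sigma(\partial_x\phi).
\end{equation}
This limit is justified for smooth solutions and convex $W$ by Blanc, Le Bris and Lions \cite{BLL}, and also by Demoulini, Stuart and Tzavaras \cite{DST}. A shock dissipates energy, which the chain cannot do, and oscillations appear in its place. This has long been known for dispersive schemes \cite{GL} and for the Toda lattice \cite{VDO}. For general convex potentials, see the numerical study of Herrmann and Rademacher \cite{HR}.

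The closest rigorous result is due to Blanc and Josien \cite[Theorem 3.3]{BJ}, and we know of no later improvement. They assume that $W''>0$ and $W'''>0$ on an interval $[a,b]$, and that
\begin{equation}\label{bound}
a\le X_{j+1}(t)-X_j(t)\le b\qquad\text{for all }N,\ j,\text{ and }t\le NT.
\end{equation}
For data that are constant near the walls, and before any signal reaches the walls, they show that the chain does not converge to an entropy solution that loses energy. They conjecture that \eqref{bound} holds for some $T>0$ whenever $W$ is strongly convex and the data are piecewise $C^1$ \cite[Conjecture 3.5]{BJ}. They also expect that the chain converges to no weak solution, entropic or not.

We weaken or remove \eqref{bound} in their theorem, and we lift the restrictions on the data and on the time. We confirm their expectation about weak solutions for Riemann problems. Finally, we show that their conjecture is false.

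\paragraph{Methods}
The use of the convexity of $\sigma$ and the discrete light cone come from \cite{BJ}. We combine them with the virial identity and with Dafermos' relative energy \cite{Daf}, which was applied to chains in \cite{DST}. The counterexample uses a Korteweg--de Vries (KdV) approximation in the tradition of \cite{SW} (see \cite{KL} for recent results), and the weighted identities of Kato \cite{Kato}, in the monotone form familiar from \cite{MM}. Its mechanism is to squeeze a wave front by increasing the nonlinearity in time. The related problem of a soliton in a slowly varying medium is studied in \cite{Mu}, but we need no stability theory for solitons.

\paragraph{Outline of the article}
Section \ref{SecPre} fixes the setting and Section \ref{SecRes} states the results. The non-convergence theorems are proved in Section \ref{SecNL}. Section \ref{SecCex} constructs the counterexample.

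\section{Preliminaries}\label{SecPre}

\subsection{General notations}
We write $\iint$ for the integral over $(0,T)\times(-1,1)$. For a function $f$, we set
\[
f(r|u)=f(r)-f(u)-f'(u)(r-u),\qquad\text{and}\qquad \Gamma(r,u)=(r-u)\bigl(\sigma(r)-\sigma(u)\bigr).
\]

\subsection{Hypotheses on $W$}
We use two classes of $C^3$ potentials. Each comes with a sign $\iota$ and a compact interval $\K$, which will contain the macroscopic strain.
\begin{itemize}
\item \emph{Convex class} ($\iota=1$). $W$ is defined on $\R$, with $0<\alpha\le W''\le\beta$ and $W'''>0$. The interval $\K$ is arbitrary.
\item \emph{Hard-core class} ($\iota=-1$). $W$ is defined on $(0,\infty)$ and is of one of two kinds. Either $W>0$, $W'<0$, $W''>0$, $W'''<0$ and $W(0^+)=\infty$, as for $r^{-\gamma}$, and $\K\subset(0,\infty)$ is arbitrary. Or $W(r)=r^{-12}-2r^{-6}$ is the Lennard-Jones potential and $\K\subset(0,r_*)$, where $r_*=(13/7)^{1/6}$. This is the whole range in which $W''>0$.
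\end{itemize}

\begin{lemma}\label{LemW}
There is $\Lambda=\Lambda(W,\K)$ such that, for $u\in\K$ and all $r$,
\begin{align}
\min(|r-u|,|r-u|^2)&\le\Lambda\,\iota\sigma(r|u)&&\text{in both classes},\label{W1}\\
|\Gamma(r,u)|+|W(r|u)|&\le\Lambda\,\iota\sigma(r|u)&&\text{in the hard-core class}.\label{W2}
\end{align}
Moreover,
\begin{equation}\label{W3}
|\sigma(r)-\sigma(u)|^2+|\sigma(r|u)|\le C\,W(r|u)
\end{equation}
holds in the convex class. It also holds in the hard-core class for $r\ge r_0>0$, if $\sigma<0$ on $\K$.
\end{lemma}

\begin{proof}
Near $r=u$, use Taylor's formula, with $W''>0$ and $\iota W'''>0$ on $\K$. For $r\ne u$, the right-hand sides are positive by strict convexity. For the Lennard-Jones potential this argument covers $r\le r_*$. Beyond $r_*$ we have $\sigma'(r)<0<\sigma(r)$, so the right-hand sides are increasing in $r$.

It remains to consider the ends of the domain. In the convex class, $\sigma(r|u)$ is comparable to $|r|$ and $W(r|u)$ to $r^2$ as $|r|\to\infty$. In the hard-core class, as $r\to0$, we have $\iota\sigma(r|u)\sim|\sigma(r)|\to\infty$, while the left-hand sides of \eqref{W1} and \eqref{W2} are $O(|\sigma(r)|)$. As $r\to\infty$, all left-hand sides are $O(r)$, while $\iota\sigma(r|u)\sim\sigma'(u)r$ and $W(r|u)\sim-\sigma(u)r$.
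\end{proof}

\subsection{The discrete system}
Let $U_j=X_{j+1}-X_j$ and $V_j=\dot X_j$. The data $u_0,v_0$ are piecewise continuous on $[-1,1]$, and $u_0$ takes values in a compact subset of the domain of $W$. We impose
\[
U_j(0)=u_0(j/N),\qquad V_j(0)=v_0(j/N)\ \ (|j|<N),\qquad X_{-N}=N\phi_l,\qquad V_{\pm N}=0.
\]
Thus $X_N/N\to\phi_r:=\phi_l+\int u_0$. Nothing below changes if the last distance is corrected by $O(1)$, within a compact subset of the domain, to enforce $X_N=N\phi_r$ as in \cite{BJ}.

Let $\phi^N(\tau,\cdot)$ be the piecewise affine interpolation of $X_j(N\tau)/N$. Let $u^N$ and $v^N$ equal $U_j(N\tau)$ and $V_j(N\tau)$ on $[j/N,(j+1)/N)$. The energy $\int\frac12(v^N)^2+W(u^N)\,dx$ is constant in time and tends to
\[
\E_0=\int_{-1}^1\tfrac12v_0^2+W(u_0)\,dx.
\]
The force on the left wall is $p^N(\tau)=\sigma(U_{-N}(N\tau))$.

\subsection{The continuous system}
A \emph{weak solution} is a Lipschitz function $\phi$ on $[0,T]\times[-1,1]$ with boundary values $\phi_l,\phi_r$, such that $u=\partial_x\phi$ takes values in $\K$, and $u$ and $v=\partial_\tau\phi$ solve $\partial_\tau v=\partial_x\sigma(u)$ with data $(u_0,v_0)$ in the sense of distributions. Its energy and its force on the left wall are
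\[
\E(\tau)=\int_{-1}^1\tfrac12v^2+W(u)\,dx,\qquad p=\sigma(u)-\partial_\tau\int_{-1}^xv.
\]
By the equation, $p$ is a distribution in $\tau$ alone. It equals $\sigma(u(\tau,-1))$ when $\phi$ is smooth near the wall. We call $\phi$ \emph{dissipative} if $\E<\E_0$ on a set of times of positive measure, as is the case for an entropy solution with a shock.

\section{Results}\label{SecRes}

\subsection{The non-linear case}
The first result assumes nothing about the motion of the atoms.

\begin{theorem}\label{ThWall}
Let $W$ be in the hard-core class and let $\phi$ be a weak solution. Suppose that $\phi^N\to\phi$ in $\mathcal D'$ along a subsequence. Then, along this subsequence, for every $0\le\chi\in C_c^\infty(0,T)$,
\[
\liminf_N\,\langle p-p^N,\chi\rangle\ge\frac1{2\Lambda}\left|\int_0^T\chi\,(\E_0-\E)\,d\tau\right|.
\]
In particular, if $\phi$ is dissipative, no subsequence of $(\phi^N,p^N)$ converges to $(\phi,p)$ in the sense of distributions.
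\end{theorem}

To conclude about $\phi^N$ alone, we assume one of the following.
\begin{itemize}
\item[(a)] $W$ is in the convex class, and the functions $(u^N)^2$ are uniformly integrable on $(0,T)\times(-1,1)$.
\item[(b)] $W$ is in the hard-core class, $\sigma<0$ on $\K$, and $u^N\ge r_0$ for some $r_0>0$.
\end{itemize}

\begin{theorem}\label{ThMain}
Assume \textup{(a)} or \textup{(b)}. Let $\phi$ be a weak solution such that, for every $\tau\in[0,T)$, there is $x\in(-1,1)$ for which $\phi$ is $C^2$ near $(\tau,x)$. If $\phi^N\to\phi$ in $\mathcal D'$ along a subsequence, then $\E=\E_0$ almost everywhere and
\begin{equation}\label{locE}
\partial_\tau\bigl(\tfrac12v^2+W(u)\bigr)=\partial_x\bigl(v\sigma(u)\bigr)\qquad\text{in }\mathcal D'.
\end{equation}
In particular, if $\phi$ is dissipative, no subsequence of $\phi^N$ converges to it.
\end{theorem}

\begin{remark}[Comparison with \cite{BJ}]
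Theorem \ref{ThMain} contains Theorem 3.3 of \cite{BJ}. Indeed, under \eqref{bound} one may redefine $W$ outside $[a,b]$ so that (a) holds, and the solutions considered there are affine near the walls. Here the data and $T$ are arbitrary, and waves may reflect on the walls. In case (b), the potential need not be convex and bonds may break.
\end{remark}

\begin{theorem}\label{ThRiem}
Assume \textup{(a)} or \textup{(b)}, and let $(u_0,v_0)$ equal $(u_l,v_l)$ on $(-\varrho,0)$ and $(u_r,v_r)$ on $(0,\varrho)$ for some $\varrho>0$. If the whole sequence $\phi^N$ converges in $\mathcal D'$ to some weak solution, then the Riemann problem for these two states is solved by rarefaction waves alone. In particular, if $v_l=v_r$ and $u_l\neq u_r$, then $\phi^N$ converges to no weak solution, however small $T$ is.
\end{theorem}

\subsection{Failure of the uniform bound}

\begin{theorem}\label{ThCex}
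There is $W\in C^\infty(\R)$ with $\frac12\le W''\le1$ and $W'''\ge0$, and there are data $u_0,v_0$ with the following properties. They vanish near $\pm1$, the function $u_0$ is smooth, and $v_0$ is smooth up to a single jump at $x=0$. For every $T>0$,
\[
\sup_N\ \max_{0\le t\le NT}\ \max_j\,U^N_j(t)=+\infty.
\]
Hence Conjecture 3.5 of \cite{BJ} is false.
\end{theorem}

Unbounded growth was known in the harmonic chain for data that oscillate on the atomic scale \cite[Proposition 3.6]{BJ}. In Theorem \ref{ThCex} the data are fixed and piecewise smooth, and the growth is a nonlinear effect.

\begin{remark}[What remains open]
We do not know whether (a) or (b) can be dropped altogether from Theorem \ref{ThMain}. Our arguments do not exclude that the dissipated energy is carried by a vanishing fraction of the atoms. In the hard-core class, Theorem \ref{ThWall} shows that this would be felt on the wall. Also, the potential of Theorem \ref{ThCex} is quadratic on a half-line, so \eqref{bound} remains open when $W'''>0$ everywhere.
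\end{remark}

\section{The non-linear case}\label{SecNL}

\subsection{Light cone}
We use the following form of the estimate in \cite[Section 5.1]{BJ}.

\begin{lemma}\label{LemCone}
Let two solutions of \eqref{Newton} have their distances in an interval where $|\sigma'|\le\beta$. Suppose that they have the same initial distances and velocities for $|j-j_0|\le m+1$, and that $|U_j-\tilde U_j|\le B$ there up to time $t$. Then
\[
|U_{j_0}-\tilde U_{j_0}|(t)\le B\,\bigl(e\sqrt\beta\,t/m\bigr)^{2m}.
\]
\end{lemma}

\begin{proof}
Let $D_i=\max_{|j-j_0|\le i}|U_j-\tilde U_j|$. Since $\ddot U_j=\sigma(U_{j+1})-2\sigma(U_j)+\sigma(U_{j-1})$, we have $D_i(t)\le4\beta\int_0^t(t-t')D_{i+1}(t')\,dt'$ for $i<m$. Hence $D_0\le B(4\beta t^2)^m/(2m)!$.
\end{proof}

In our applications $B=O(N)$, by conservation of energy or of length, and $m$ is proportional to $N$. The difference is then exponentially small for $t\le m/(3\sqrt\beta)$. By integration of \eqref{Newton}, so is the difference of the velocities.

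\subsection{Three identities}
Let $W$ be in either class, and let $\phi^N$ converge to a weak solution $\phi$ along a subsequence. The functions $u^N$ are bounded in $L^\infty_\tau L^1_x$, and $v^N$ in $L^\infty_\tau L^2_x$. Therefore $\phi^N\to\phi$ in $L^2$ and $v^N\rightharpoonup v$ in $L^2$. An integration by parts gives $\iint g\,u^N\to\iint g\,u$ for every $g$ that is $C^1$ up to the boundary.

Summing \eqref{Newton} from the left wall gives $\sigma(u^N)=p^N+\partial_\tau m^N$, where $m^N$ is the integral of $v^N$ from $-1$ to the right end of the cell containing $x$. Since $m^N\rightharpoonup\int_{-1}^xv$, we obtain
\begin{equation}\label{stress}
\iint g\,\bigl(\sigma(u^N)-\sigma(u)\bigr)=\Bigl\langle p^N-p,\int_{-1}^1g\,dx\Bigr\rangle+o(1)
\end{equation}
for every smooth $g$ with compact support in time.

Let $c$ be obtained by reflecting $u$ evenly across the sides of the rectangle and convolving with an even mollifier. Then $c$ is smooth and takes values in $\K$. Its mean in $x$ is $\bar u=(\phi_r-\phi_l)/2$ at all times, and $\|u-c\|_{L^2}$ is as small as we wish.

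\begin{lemma}\label{LemId}
Let $\chi\in C_c^\infty(0,T)$ and $\pi^N=\langle p^N-p,\chi\rangle$. For fixed $c$,
\begin{equation}\label{I1}
\iint\chi\,\bigl[\sigma(u^N|c)-\sigma(u|c)\bigr]=2\pi^N+o(1).
\end{equation}
If $\pi^N$ is bounded, then also
\begin{align}
\iint\chi\,(v^N-v)^2&=\iint\chi\,\bigl[\Gamma(u^N,c)-\Gamma(u,c)\bigr]+o(1),\label{I2}\\
\int_0^T\chi\,(\E_0-\E)&=\iint\chi\,\bigl[\tfrac12(v^N-v)^2+W(u^N|c)-W(u|c)\bigr]+o(1).\label{I3}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{I1} is \eqref{stress} with $g=\chi$, and \eqref{I3} follows from the conservation of the discrete energy. In both, the terms linear in $u^N$ or $v^N$ pass to the limit.

For \eqref{I2}, let $Y_j$ be $X_j$ minus the affine function of $j$ with the same end values. Let $\bar u^N$ be the slope of this function, so that $\bar u^N\to\bar u$. The virial identity reads
\[
\frac{d}{d\tau}\,\frac1{N^2}\sum_jY_jV_j=\int_{-1}^1(v^N)^2-(u^N-\bar u^N)\,\sigma(u^N)\,dx.
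\]
Testing \eqref{WE} with $\chi\cdot(\phi-\phi_l-\bar u(x+1))$ gives the same identity for $\phi$. The left-hand sides converge in $\mathcal D'(0,T)$, and $\iint\chi\sigma(u^N)$ is bounded by \eqref{stress}. Hence
\[
\iint\chi\,(v^N-v)^2=\iint\chi\,\bigl[(u^N-\bar u)\sigma(u^N)-(u-\bar u)\sigma(u)\bigr]+o(1).
\]
Now write $(r-\bar u)\sigma(r)=\Gamma(r,c)+(r-c)\sigma(c)+(c-\bar u)\sigma(r)$. The second term is affine in $r$. The third passes to the limit by \eqref{stress}, because $c-\bar u$ has zero mean in $x$.
\end{proof}

\subsection{Proof of Theorem \ref{ThWall}}
By \eqref{I1} and \eqref{W1}, the sequence $\iota\pi^N$ is bounded below. If its lower limit is infinite, there is nothing to prove. Otherwise we pass to a subsequence that realizes it. The terms $\sigma(u|c)$, $\Gamma(u,c)$ and $W(u|c)$ are $O(|u-c|^2)$. Using \eqref{I2}, \eqref{I3}, \eqref{W2} and then \eqref{I1}, we get
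\[
\left|\int\chi\,(\E_0-\E)\right|\le\Lambda\iint\chi\,\iota\sigma(u^N|c)+C\|u-c\|_{L^2}^2+o(1)
\le2\Lambda\,\iota\pi^N+C'\|u-c\|_{L^2}^2+o(1).
\]
Let $N\to\infty$, and then $c\to u$. \qed

\subsection{Proof of Theorem \ref{ThMain}}
Under (a) or (b), $\sigma(u^N)$ is bounded in $L^\infty_\tau L^2_x$. By \eqref{stress}, along a further subsequence,
\[
\sigma(u^N)\rightharpoonup\sigma(u)+f(\tau),\qquad p^N-p\to f,
\]
for some $f\in L^\infty(0,T)$. Let $\tau_*\in[0,T]$ be the largest time such that $f=0$ on $(0,\tau_*)$.

\emph{Step 1: the convergence is strong before $\tau_*$.} For $\chi\ge0$ supported in $(0,\tau_*)$, we have $\pi^N\to0$. So \eqref{I1} gives
\[
\limsup_N\iint\chi\,\iota\sigma(u^N|c)\le C\|u-c\|_{L^2}^2.
\]
By \eqref{W1}, $u^N\to u$ in $L^1$, locally in time. In case (a), uniform integrability improves this to $L^2$. In case (b), $W$ and $\sigma$ are bounded on $[r_0,\infty)$. In both cases, $W(u^N)\to W(u)$ in $L^1$ and $\sigma(u^N)\to\sigma(u)$ in $L^2$.

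We also have $\limsup_N\iint\chi|\Gamma(u^N,c)|\le C\|u-c\|_{L^2}^2$. This follows from the $L^2$ convergence in case (a), and from \eqref{W2} in case (b). By \eqref{I2}, $v^N\to v$ in $L^2$, locally in time.

\emph{Step 2: $\tau_*=T$.} Suppose that $\tau_*<T$, and choose $x_0$ such that $\phi$ is $C^2$ near $(\tau_*,x_0)$. Let $u_j,v_j$ be the values of $u,v$ at $(\tau,j/N)$, and set
\[
e_j=\tfrac12(V_j-v_j)^2+W(U_j|u_j),\qquad q_j=(V_{j+1}-v_{j+1})\bigl(\sigma(U_j)-\sigma(u_j)\bigr).
\]
Near $(\tau_*,x_0)$, the pair $(u_j,v_j)$ solves the rescaled discrete system up to a uniform error $o(1)$. Therefore
\[
\partial_\tau e_j=N(q_j-q_{j-1})+\sigma(U_j|u_j)\,\partial_\tau u_j+o(1)\,(1+e_j).
\]
Let $\psi\ge0$ be a smooth weight localized near $x_0$, and $\rho^N=N^{-1}\sum_j\psi(\tau,j/N)\,e_j$. Summation by parts and \eqref{W3} give
\[
\frac{d\rho^N}{d\tau}\le\frac1N\sum_j\bigl(\partial_\tau\psi+C|\partial_x\psi|+C\psi\bigr)e_j+o(1).
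\]
Take $\psi=\psi_0(|x-x_0|+C(\tau-\tau_*))$, where $\psi_0$ is nonincreasing, equals $1$ on $(-\infty,\eta]$ and vanishes on $[2\eta,\infty)$, and $\eta$ is small. For $|\tau-\tau_*|\le\eta/(2C)$, we get $d\rho^N/d\tau\le C\rho^N+o(1)$.

Along a subsequence, $\rho^N(\tau')\to0$ for some $\tau'\le\tau_*$ in this interval. This follows from Step 1 if $\tau_*>0$, and from the initial conditions if $\tau_*=0$. By Gr\"onwall's lemma and \eqref{W3}, $\sigma(u^N)\to\sigma(u)$ near $x_0$ for a short time after $\tau_*$. So $f$ vanishes for these times, a contradiction.

Step 1 now applies on $(0,T)$. We may thus pass to the limit in the total energy, and in the identity
\[
\frac d{dt}\bigl(\tfrac12V_j^2+W(U_j)\bigr)=V_{j+1}\sigma(U_j)-V_j\sigma(U_{j-1}).
\]
This gives $\E=\E_0$ and \eqref{locE}. \qed

\subsection{Proof of Theorem \ref{ThRiem}}
Let $\phi$ be the limit. Comparing with constant solutions by Lemma \ref{LemCone}, we see that $(u,v)$ equals the left or the right state when $C\tau<|x|<2\varrho/3$ and $\tau$ is small. Theorem \ref{ThMain} therefore gives \eqref{locE} for small times.

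For $\lambda>1$, the chains of sizes $N$ and $\lceil\lambda N\rceil$ have the same data for $|j|<\varrho N$. By Lemma \ref{LemCone}, and because the whole sequence converges,
\[
(u,v)(\tau,x)=(u,v)(\tau/\lambda,x/\lambda)
\]
for $|x|<\varrho/2$ and $\tau$ below a time that does not depend on $\lambda$. In this region, $(u,v)$ is thus a function of $\xi=x/\tau$.

The rest is a classical argument on self-similar solutions; see \cite{HR} for the jump conditions and \cite{PSM} for general structure results. With $e=\frac12v^2+W(u)$, the three conservation laws become
\[
(v+\xi u)'=u,\qquad(\sigma(u)+\xi v)'=v,\qquad(v\sigma(u)+\xi e)'=e.
\]
The three differentiated functions are therefore continuous. Let $(u_1,v_1)$ and $(u_2,v_2)$ be essential cluster values of $(u,v)$ at a point $\xi$, and let $[\,\cdot\,]$ denote their difference. Then
\[
[v]=-\xi[u],\qquad[\sigma]=\xi^2[u],\qquad\xi\Bigl([W]-\tfrac12\bigl(\sigma(u_1)+\sigma(u_2)\bigr)[u]\Bigr)=0.
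\]
If $[u]\ne0$, the second relation gives $\xi\neq0$. The third then contradicts the strict convexity of $\iota\sigma$ on $\K$. Hence $(u,v)$ is continuous.

Next, $(\sigma(u)-\xi^2u)'=-2\xi u$. Near a point where $\sigma'(u)\ne\xi^2$, the implicit function theorem shows that $u$ is $C^1$ with $u'=0$. So the set $\{\sigma'(u)=\xi^2\}$ meets each half-line in an interval, possibly empty, since the two ends of a gap would have the same $\xi^2$. The solution thus consists of constant states and at most two rarefaction waves. In these waves $v'=-\xi u'=-2\xi^2/\sigma''(u)$ has a fixed sign. Hence $v_l=v_r$ forces $u_l=u_r$. \qed

\section{Unbounded distances between particles}\label{SecCex}

The notations $f,g,q,\rho$ are reused below with new meanings. The idea is as follows. In a harmonic chain, a jump of velocity produces a front whose width grows like $t^{1/3}$. We send a small smooth wave towards this front. It lowers the strain ahead of the front into a thin range where $\sigma$ is slightly nonlinear. The front then loses mass while keeping its $L^2$ norm, so it must grow. We first prove this for a KdV equation, then transfer it to the chain, and finally repeat it on a sequence of scales.

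Fix a smooth log-concave probability density that is positive exactly on $(-2,-1)$, and let $F(r)$ be the integral of $(r'-r)_+$ against it. Then $F$ is smooth, convex and nonincreasing. It is positive exactly on $(-\infty,-1)$, and $F'=-1$ on $(-\infty,-2]$. It is log-concave, as a convolution of log-concave functions.

\subsection{The harmonic front}
Consider the infinite chain with $\sigma(r)=r$ and data $U_j=0$, $V_j=-2\cdot\mathbf 1_{j\le0}$. Its solution $(U^0_j,V^0_j)$ satisfies
\[
U^0_j(t)=\int_0^{2t}J_{2j}(t')\,dt',
\]
where $J_\nu$ is the Bessel function. Van der Corput's lemma gives $|\dot U_j^0|\le Ct^{-1/3}$.

We use Cooke's theorem \cite{Cooke}: for $\nu>-1$, the areas of the successive arches of $J_\nu$ on $(0,\infty)$ decrease. As $J_{-2j}=J_{2j}$, it implies that $U^0_j\ge0$, and that $U_j^0$ never falls below one of its earlier local minima.

For small $\mu>0$, set
\[
y=\mu(j-t),\qquad s=\mu^3t/24,\qquad S(s,y)=\int_{y/(3s)^{1/3}}^\infty\mathrm{Ai}.
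\]
Then $S_s+S_{yyy}=0$, and $S$ decays faster than any exponential as $y\to+\infty$. For $s\in[\frac12,2]$ and $y\le-1$, we have $|S-1|\le C|y|^{-3/4}$ and $|S_y|\le C|y|^{-1/4}$, and all derivatives grow at most polynomially. Let $D$ denote the difference between two neighbouring sites.

\begin{lemma}\label{LemAiry}
Let $j\ge0$. For $0<s\le2$, we have $U_j^0\le C\mu^{-1}e^{-y}$. For $\frac12\le s\le2$,
\[
|U_j^0-S|\le C\mu^2e^{-y},\qquad|D(U^0_j-S)|\le C\mu^3e^{-y}.
\]
In particular $S\ge0$.
\end{lemma}

\begin{proof}
Integrating Bessel's integral formula in time and shifting the contour to $\operatorname{Im}\lambda=1$, we find
\[
U_j^0=\frac i{2\pi}\int_{|\operatorname{Re}\lambda|\le2\pi/\mu}e^{i(\mu j\lambda-2t\sin(\mu\lambda/2))}\,\frac{\mu/2}{\sin(\mu\lambda/2)}\,d\lambda,
\qquad
S=\frac i{2\pi}\int e^{i(y\lambda+s\lambda^3)}\,\frac{d\lambda}\lambda.
\]
Both exponentials are bounded by $C\exp(-y-s(\operatorname{Re}\lambda)^2/C)$, which gives the first claim. For $s\ge\frac12$, the range $|\operatorname{Re}\lambda|>\mu^{-1/3}$ is negligible. On the remaining range, the two integrands agree up to a relative error $O(\mu^2|\lambda|^5)$. Applying $D$ multiplies both by the same factor $O(\mu|\lambda|)$.
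\end{proof}

\subsection{A model equation}
For a function $A\le0$ in $C_c^\infty((1,3))$ and a small $\delta>0$, consider
\begin{equation}\label{KdV}
w_s+w_{yyy}+\partial_yF\bigl(A(s)+w/\delta\bigr)=0.
\end{equation}
For $s\le1$, $w=S$ is a solution.

\begin{proposition}\label{PropKdV}
For every $M\ge1$, there are $A$, $s_2\in(1,\frac32)$, $L_0$ and $C_A$ with the following property. For all small $\delta$, equation \eqref{KdV} has a solution $w=S+z$, with $z\in C^1([0,s_2];H^\infty(\R))$ and $z=0$ for $s\le1$, such that
\[
w\ge\tfrac34\ \text{ for }y\le-L_0,\qquad w\ge-C_A\delta^{1/4},\qquad\sup_{1\le s\le s_2}\sup_y w>M.
\]
Moreover, $w$ and its derivatives decay faster than any exponential as $y\to+\infty$.
\end{proposition}

\begin{proof}
Let $h(s)=F(A(s))$. Given $n\ge16$ and $h_2>M$, set $s_1=1+1/n$. Choose $A$ nonincreasing on $[1,s_2]$, in such a way that
\[
h(s_1)=1,\qquad h'=nh^2\ \text{ on }[s_1,s_2],\qquad h(s_2)=h_2.
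\]
Then $s_2-1<\theta:=2/n$. Below, constants $C$ and $C_1$ depend only on $F$. Constants $C_A$ may depend on $A$, and so on $n$ and $h_2$. No constant depends on $\delta$. We put $R=\max|A|+3$ and assume $R\delta\le\frac14$.

Steps 1 to 3 are a priori estimates for a solution of the stated form on any interval $[1,s^*]\subset[1,s_2]$. Step 4 proves existence and Step 5 proves growth.

\emph{Step 1: weighted identities.} Define
\[
f=F(A+w/\delta),\qquad g=h-f,\qquad G(s,w)=\int_0^wg,\qquad q=g-w_{yy}.
\]
As a function of $w$, $g$ is concave and nondecreasing, with $g(0)=0$ and $g=h$ for $w\ge R\delta$. Since $-1\le F'\le0$ and $A'\le0$, we have $G_s\le|A'||w|$. We also have $|g|\le|w|/\delta$, and $|g|\ge|w|/(3\delta)$ for $w\le-3\delta$. Treating separately the ranges $|w|\le R\delta$, $w\ge R\delta$ and $w\le-R\delta$, we get
\begin{equation}\label{Gfacts}
0\le wg-G\le C_A\bigl(\sqrt{\delta|w|}+\delta g^2\bigr),\qquad w_-^2\le6\delta G+9\delta^2.
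\end{equation}
Equation \eqref{KdV} reads $w_s=q_y$. It implies
\begin{align}
(\tfrac12w^2)_s&=\partial_y\bigl[wg-G+\tfrac32w_y^2-(\tfrac12w^2)_{yy}\bigr],\label{locP}\\
(\tfrac12w_y^2+G)_s&=\partial_y\bigl[g_ww_y^2+w_{yy}^2+\tfrac12q^2-(\tfrac12w_y^2)_{yy}\bigr]+G_s.\label{locH}
\end{align}
Multiply \eqref{locP} by $e^{\kappa y}/(1+\epsilon e^{\kappa y})$, use Gr\"onwall's lemma and let $\epsilon\to0$. This bounds $\int e^{\kappa y}w^2$ for each $\kappa>0$, by a constant depending only on $\kappa$. The decay at $+\infty$ follows by interpolation. Writing $\langle\cdot\rangle=\int e^y\cdot\,dy$, H\"older's inequality gives $\langle|w|\rangle+\langle|w|^{1/2}\rangle\le C$. Set
\[
P=\tfrac12\langle w^2\rangle,\quad K=\tfrac12\langle w_y^2\rangle,\quad H=K+\langle G\rangle,\quad Q=\langle g_ww_y^2+w_{yy}^2+\tfrac12q^2\rangle.
\]
Then $\langle g^2\rangle\le4Q$, and
\begin{equation}\label{PH}
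P'=P-3K-\langle wg-G\rangle,\qquad H'=-Q+K+\langle G_s\rangle.
\end{equation}
At $s=1$ we have $G=0$, because $S\ge0$. So the second identity gives
\begin{equation}\label{Hbound}
H(s)+\int_1^sQ\le C(1+|A(s)|).
\end{equation}
In particular, $H\le C_1$ on $[1,s_1]$.

\emph{Step 2: $w\ge\frac34$ far behind the front.} Let $\Phi(s,w)=\int_w^\infty F(A+w'/\delta)\,dw'$. The identities \eqref{locP} and \eqref{locH} also hold with $(w,g,G)$ replaced by $(w-1,-f,\Phi)$. The corresponding densities and fluxes, apart from the exact second derivatives, are
\begin{align*}
d_1&=\tfrac12(w-1)^2,& j_1&=(1-w)f-\Phi+\tfrac32w_y^2,\\
d_2&=\tfrac12w_y^2+\Phi,& j_2&=g_ww_y^2+w_{yy}^2+\tfrac12(f+w_{yy})^2.
\end{align*}
Here $j_1\ge0$, because $\Phi$ is convex in $w$ and vanishes at $w=1$. Also $f^2\le4j_2$. Since $f\neq0$ implies $w\le\frac14$, the source term satisfies $\Phi_s=\delta|A'|f\le C_Ad_1$.

For $L\ge1$, integrate both identities against $\psi$, defined as $e^{y/L}$ times a fixed cutoff equal to $1$ for $y\le0$ and to $0$ for $y\ge1$. On $y\le0$ we have $\psi'=\psi/L$ and $\psi'''\le\psi$. The contributions of $[0,1]$, integrated in time, are at most $C_A$ by Step 1. Initially $\int\psi d_1\le C$ and $\int\psi d_2\le C\sqrt L$. Gr\"onwall's lemma first gives $\int\psi d_1\le C_A$, and then
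\[
\sup_s\int\psi d_2+\frac1L\int_1^{s^*}\!\!\int_{y<0}\psi j_2\le C\sqrt L+C_A.
\]
Let $I=[-2L,-L/2]$. For $L$ large enough, depending on $A$, we deduce
\begin{equation}\label{window}
\sup_s\int_Iw_y^2\le C\sqrt L,\qquad\int_1^{s^*}\!\!\int_If^2\le CL^{3/2},\qquad\sup_s\int_Id_1\le C_A.
\end{equation}

Now let $\ell=\theta^{1/3}L\le L/2$. Let $\zeta$ be a fixed bump supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Set $Z(s)=\int\zeta^2((y+L)/\ell)\,d_1\,dy$. Then $Z(1)\le C\ell L^{-3/2}$. Since $0\le j_1\le|w-1|f+\frac32w_y^2$, we have
\[
Z'\le\frac C\ell\Bigl(\sqrt Z\,\|f\|_{L^2(I)}+\sqrt L\Bigr)+\frac{C_A}{\ell^3}.
\]
Integrate over a time at most $\theta$, using \eqref{window} and Young's inequality. For large $L$, we obtain
\[
\sup_sZ\le C\Bigl(\frac\ell{L^{3/2}}+\frac{\theta L^{3/2}}{\ell^2}+\frac{\theta\sqrt L}\ell\Bigr)+\frac{C_A}{\ell^3}\le C'\,\frac{\theta^{1/3}}{\sqrt L}.
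\]
Agmon's inequality on the interval of length $\ell$ centred at $-L$ then gives
\[
|w(s,-L)-1|^2\le C\bigl(Z\sqrt L\bigr)^{1/2}+CZ/\ell\le C\theta^{1/6}.
\]
We take $n$ large, depending only on $F$. Then $w\ge\frac34$ for $y\le-L_0$, where $L_0$ depends only on $A$. We enlarge $L_0$ so that this also holds for $s\le1$.

\emph{Step 3: the lower bound.} On any unit interval in $\{y\ge-L_0\}$, \eqref{Hbound} and \eqref{Gfacts} give $\int w_y^2\le C_A$ and $\int w_-^2\le C_A\delta$. By Agmon's inequality, $w\ge-C_A\delta^{1/4}$.

\emph{Step 4: existence.} Let $\vartheta(y)$ be a cutoff equal to $0$ for $y\le-L_0-2$ and to $1$ for $y\ge-L_0-1$. Put $\tilde w=\vartheta\,(S+z)+1-\vartheta$, and consider
\begin{equation}\label{zeq}
z_s+z_{yyy}+\partial_yF(A+\tilde w/\delta)=0,\qquad z(1)=0.
\end{equation}
The cutoff removes the tail of $S$, so that $\tilde w_y\in H^\infty$. The standard energy method for KdV equations \cite{Kato} gives a local solution in $H^\infty$. Indeed, an integration by parts in the top-order term and Moser's inequalities give, for $m\ge2$,
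\[
\frac d{ds}\|z\|_{H^m}^2\le B\,(1+\|\tilde w_y\|_\infty)(1+\|z\|^2_{H^m}),
\]
where $B$ depends on $m$, $A$, $\delta$ and $\|\tilde w\|_\infty$.

As long as $w=S+z\ge\frac12$ on $\{y\le-L_0\}$, the nonlinear terms of \eqref{KdV} and \eqref{zeq} coincide, and $w$ solves \eqref{KdV}. Step 2 improves $\frac12$ to $\frac34$, so this persists by continuity. Step 1 bounds $w$ in $L^\infty_sH^1\cap L^2_sH^2$ on $\{y\ge-L_0-2\}$. Hence $\|\tilde w\|_\infty$ is bounded and $\|\tilde w_y\|_\infty\in L^2_s$. The solution therefore exists up to $s_2$.

\emph{Step 5: growth.} Since $F$ is log-concave, the ratio $F(A+r)/F(A)$ is nonincreasing in $A$ for $r>0$ and nondecreasing in $A$ for $r<0$. Now
\[
\frac Gh=\int_0^w\Bigl(1-\frac{F(A+w'/\delta)}{F(A)}\Bigr)dw',
\]
and $A$ decreases. So $G/h$ is nonincreasing in $s$ at fixed $w$, which means that $G_s\le nhG$ on $[s_1,s_2]$. With \eqref{PH} and $h\ge1$, this gives $(H/h)'\le-Q/h-(n-1)K$. Hence
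\begin{equation}\label{key}
\int_{s_1}^{s_2}\Bigl(\frac Qh+(n-1)K\Bigr)ds\le C_1.
\end{equation}
By \eqref{PH}, \eqref{Gfacts}, \eqref{Hbound} and \eqref{key},
\[
P(s)\ge P(1)-\frac{6C_1}{n-1}-C_A\sqrt\delta.
\]
We now fix $n$, depending only on $F$, so that Step 2 applies and $6C_1/(n-1)\le P(1)/4$. For small $\delta$, we then have $P\ge P(1)/2>0$ on $[1,s_2]$.

Suppose that $w\le M$ for all $s\in[s_1,s_2]$ and all $y$. By concavity of $g$, we have $wg\ge hw^2/M$. At times when $h\ge M$, it follows that
\[
\langle wq\rangle=\langle wg\rangle+2K-P\ge hP/M.
\]
The Cauchy--Schwarz inequality gives $Q\ge\frac12\langle q^2\rangle\ge h^2P/(4M^2)$. Since $h\,ds=dh/(nh)$, \eqref{key} yields
\[
C_1\ge\frac{P(1)}{8M^2n}\log\frac{h_2}M.
\]
The constants $C_1$, $P(1)$ and $n$ do not depend on $h_2$. We choose $h_2$ so large that this inequality fails.
\end{proof}

\subsection{From the model equation to the chain}
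Take $A$ and $s_2$ from Proposition \ref{PropKdV}, and set $a(j)=\delta A(\mu^3j/48)$ and $t_2=24s_2\mu^{-3}$. Consider the infinite chain with
\begin{equation}\label{chain}
\sigma(r)=r+\frac{\mu^2}{12}F(r/\delta),\qquad U_j(0)=a(j),\qquad V_j(0)=a(j)-2\cdot\mathbf 1_{j\le0}.
\end{equation}
It has a global solution, since $\sigma$ is Lipschitz.

\begin{proposition}\label{PropChain}
Let $M\geq1$ and $d>0$. For $\delta$ small, and then for $\mu$ small, the solution of \eqref{chain} satisfies $U_j(t)>-d$ for all $j$ and all $t\le t_2$. Moreover, $U_j(t)>M-1$ for some $t\le t_2$ and $|j|\le2t_2$.
\end{proposition}

\begin{proof}
Fix $\delta$; constants may now depend on it. Let $w$ and $z$ be as in Proposition \ref{PropKdV}, and $\tilde w$ as in its proof. We regard them as functions of $t$ and of a real variable $j$, through $(s,y)$. Note that $a(j+t)=\delta A(s+\mu^2y/48)$. Define
\begin{align*}
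\hat f&=F\bigl((a(j+t)+\tilde w)/\delta\bigr),\\
\bar U_j&=U_j^0+a(j+t)+z,\\
\bar V_{j+1}&=V^0_{j+1}+\Bigl[a(\cdot+t)-z-\frac{\mu^2}{24}\hat f\Bigr]_{j+1/2}.
\end{align*}
We show that $(\bar U,\bar V)$ is an approximate solution.

\emph{Step 1: the chain is harmonic behind the front.} Choose $Y\ge L_0+2$ so large that $|z|\le\delta/2$ for $y\le-Y$. We claim that, if $Y$ is large enough,
\begin{equation}\label{behind}
\bar U_j\ge-\delta/2\qquad\text{for }y\le-Y.
\end{equation}
If $a(j+t)=0$, this follows from $U_j^0\ge0$. Otherwise $12\mu^{-3}\le j\le t\le36\mu^{-3}$. By Lemma \ref{LemAiry}, for bounded $\eta\geq0$,
\[
U_j^0(j+\eta/\mu)=S(\mu^3j/24,-\eta)+O(\mu^2).
\]
As a function of $\eta$, the first term on the right oscillates and tends to $1$, so it has a strict local minimum larger than $\frac34$. Hence, for $Y$ large and $\mu$ small, $U_j^0$ has a local minimum larger than $\frac12$ before the time $j+Y/\mu\le t$. Cooke's theorem gives $U^0_j(t)\ge\frac12$, and \eqref{behind} follows.

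Consequently $F(\bar U_j/\delta)=\hat f=0$ for $y\le-Y$. For $s\geq\frac12$, Lemma \ref{LemAiry} extends this to $y\le-L_0$, where $w\ge\frac34$.

\emph{Step 2: the residuals.} We take the difference $D$ centred, and the symbol $O$ refers to the norm of $\ell^2(\mathbb Z)$, uniformly for $t\le t_2$. Let $\Omega=z_s+z_{yyy}$, which equals $-\partial_yF(A(s)+\tilde w/\delta)$ by \eqref{zeq}. We claim that
\begin{equation}\label{three}
D\hat f=-\mu\Omega+O(\mu^{3/2}),\qquad\partial_t\hat f=\mu\Omega+O(\mu^{3/2}),\qquad DF(\bar U/\delta)=-\mu\Omega+O(\mu^{3/2}).
\end{equation}
Suppose first that $s\ge\frac12$. In the first two relations, the errors come from three sources:
\begin{itemize}
\item derivatives of $a$, which are at most $C\mu^3$ and live on at most $C\mu^{-3}$ sites;
\item the replacement of $A(s+\mu^2y/48)$ by $A(s)$ in the terms containing $\tilde w_y$;
\item the term $\mu^3\tilde w_s$ and the other Taylor remainders.
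\end{itemize}
The last two kinds are bounded by $C\mu^3e^{-|y|}$, because the derivatives of $\tilde w$ vanish for $y\le-L_0-2$ and decay rapidly as $y\to+\infty$. For the third relation, Step 1 and Lemma \ref{LemAiry} give $|D(F(\bar U/\delta)-\hat f)|\le C\mu^3e^{-|y|}$.

If $s\le\frac12$, then $z=0$. Since $U^0$ and $S$ are nonnegative, $\hat f$ and $F(\bar U/\delta)$ vanish unless $a(j+t)\neq0$, which requires $y\ge24\mu^{-2}$. There $U^0_j$, $S$ and the derivatives of $S$ are smaller than any power of $\mu$, and only the first source of error remains. This proves \eqref{three}.

Taylor's formula also gives $\partial_tz+Dz=\frac{\mu^3}{24}\Omega+O(\mu^{9/2})$ and $\partial_ta-Da=O(\mu^{15/2})$. With \eqref{three}, we conclude that
\begin{align*}
\partial_t\bar U-D\bar V&=\frac{\mu^3}{24}\Omega+\frac{\mu^2}{24}D\hat f+O(\mu^{9/2})=O(\mu^{7/2}),\\
\partial_t\bar V-D\sigma(\bar U)&=-\frac{\mu^3}{24}\Omega-\frac{\mu^2}{24}\partial_t\hat f-\frac{\mu^2}{12}DF(\bar U/\delta)+O(\mu^{9/2})=O(\mu^{7/2}).
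\end{align*}

\emph{Step 3: the error.} For small $\mu$ we have $\frac12\le\sigma'\le1$ and $|\sigma''|\le C\mu^2$. Also $|\partial_t\bar U_j|\le C(t^{-1/3}+\mu)$. The relative energy $\mathcal R=\sum_j\frac12(V_j-\bar V_j)^2+W(U_j|\bar U_j)$ therefore satisfies
\[
\dot{\mathcal R}\le C\mu^2(t^{-1/3}+\mu)\,\mathcal R+C\mu^{7/2}\sqrt{\mathcal R},\qquad\mathcal R(0)\le C\mu.
\]
Since $t_2\le36\mu^{-3}$, Gr\"onwall's lemma gives $\sup_j|U_j-\bar U_j|\le C\sqrt\mu$ on $[0,t_2]$.

For $s\le\frac12$, we have $\bar U_j\ge-R\delta$. For $s\ge\frac12$, either \eqref{behind} applies, or $|\bar U_j-w|\le R\delta+C\mu^2$. The two claims now follow from Proposition \ref{PropKdV}, because the sites are $\mu$-dense in $y$.
\end{proof}

\subsection{Proof of Theorem \ref{ThCex}}
Start from $\sigma(r)=r$ and $u_0=0$, and let $v_0$ be $-2\cdot\mathbf 1_{x\le0}$ times a smooth cutoff near $0$. We modify these objects inductively. Before step $k$, there are $d,\varrho>0$ such that
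\[
\sigma(r)=r\ \text{ for }r\ge-d,\qquad(u_0,v_0)=(0,-2\cdot\mathbf 1_{x\le0})\ \text{ on }[-\varrho,\varrho].
\]

Take $A$ for $M=k+2$, and let $\rho=\min(\varrho/100,1/k)$. Choose $\delta$ small, then $N$ large, and define $\mu$ by $\mu^3=48/(\rho N)$. Add $\delta A(x/\rho)$ to both $u_0$ and $v_0$, and add $\frac{\mu^2}{12}F(r/\delta)$ to $\sigma$.

With this order of choices, the change of the data and the change of $\sigma'$ are as small as we wish in $C^k$. We make them smaller than $2^{-k-1}$. The change of $\sigma'$ is nonpositive and nondecreasing, so $\frac12\le\sigma'\le1$ and $\sigma''\ge0$ are preserved. The induction hypothesis holds again, with $\min(d,\delta)$ and $\rho$ in place of $d$ and $\varrho$.

By Proposition \ref{PropChain}, the solution of \eqref{chain} stays above $-d$ up to the time $t_2\le\rho N$. It therefore solves \eqref{Newton} for the new $\sigma$. Its data agree with those of the finite chain for $|j|\le\varrho N$. Lemma \ref{LemCone}, with $m=\lfloor\varrho N/2\rfloor$, shows that the two solutions are exponentially close for $t\le\rho N$ and $|j|\le2\rho N$. So we can choose $N=N_k$ such that
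\begin{equation}\label{final}
\max_{t\le N_k/k}\ \max_j\,U_j^{N_k}(t)>k.
\end{equation}

This is a strict inequality for a finite system of differential equations on a bounded time interval. It survives all later modifications, and their limit, if we choose them small enough. The modifications are summable in every $C^m$ norm and leave $\sigma(0)=0$ unchanged. They thus define a potential and data with the properties stated in the theorem, and \eqref{final} holds for every $k$. Given $T>0$, we let $k\to\infty$ with $k\ge1/T$. \qed

\end{document}
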